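# A covariance proof of the network Efron–Stein inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Lunde and Sarkar proved that, in the sparse graphon model, the leave-one-node-out jackknife is conservative in expectation for every permutation-invariant statistic. We prove this from the fact that the variance of one four-term sum is nonnegative. The proof uses no martingale, conditional expectation, orthogonal decomposition or earlier variance inequality. It also gives an exact formula for the bias, and it applies to vertices sampled without replacement from a fixed network.

## 1. The theorem

Fix $n\ge2$ and put $m=n-1$. Let $W:[0,1]^2\to[0,1]$ be symmetric and measurable. In the sparse graphon model, $W=\min(\rho_nw,1)$. Give the vertices $1,\dots,n$ independent uniform labels $\xi_i\in[0,1]$. Given the labels, join each pair $\{i,j\}$ independently with probability $W(\xi_i,\xi_j)$.

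Let $f$ be a real function of graphs on $m$ vertices that is invariant under relabelling the vertices. Let $Z_{n,i}$ be its value on the graph with vertex $i$ deleted. The jackknife variance estimate is

$$
J=\sum_{i=1}^n(Z_{n,i}-\bar Z)^2=\frac1n\sum_{i<j}(Z_{n,i}-Z_{n,j})^2,
\qquad \bar Z=\frac1n\sum_{i=1}^nZ_{n,i}.
$$

It estimates the variance of $Z=Z_{n,n}$, which is denoted $Z_{n-1}$ in [1].

**Theorem 1 (network Efron–Stein inequality; [1, Theorem 1]).**
$$\operatorname{Var}Z\le \mathbb EJ.$$

These are the hypotheses of [1], where invariance of the statistic is required in the abstract and at the start of the proof. There is no restriction on $\rho_n$ or $w$. All moments exist because $f$ takes finitely many values.

The contribution of this paper is the following self-contained proof. Section 3 compares it with earlier arguments.

## 2. The proof

Using the same $W$, generate a graph $G$ on $2m\ge n$ vertices. Its first $n$ vertices form the observed graph. For each set $S$ of $m$ vertices, let $Z(S)=f(G[S])$.

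Relabelling changes neither $f$ nor the law of $G$. Hence all $Z(S)$ have the same mean, and their covariances depend only on the size of the overlap:

$$
\operatorname{Cov}\big(Z(S),Z(T)\big)=c_{|S\cap T|}.
$$

Here $c_m=\operatorname{Var}Z$. Also $c_0=0$, because disjoint vertex sets induce independent graphs. Two distinct leave-one-out sets share $m-1$ vertices, so

$$
\mathbb EJ=\frac1n\binom n2\cdot2(c_m-c_{m-1})=m(c_m-c_{m-1}).\tag{1}
$$

Fix $1\le k\le m$. Choose sets $P,Q$ of size $m-1$ with $|P\cap Q|=k-1$, and distinct vertices $a,b\notin P\cup Q$. This takes $2m-k+1\le2m$ vertices. Writing $P+a$ for $P\cup\{a\}$, put

$$
X_k=Z(P+a)-Z(P+b),\qquad Y_k=Z(Q+a)-Z(Q+b).
$$

Counting overlaps gives

$$
\operatorname{Var}X_k=\operatorname{Var}Y_k=2(c_m-c_{m-1}),\qquad
\operatorname{Cov}(X_k,Y_k)=c_k-c_{k-1}-c_{k-1}+c_k.
$$

Therefore

$$
(c_m-c_{m-1})-(c_k-c_{k-1})=\tfrac14\operatorname{Var}(X_k-Y_k)\ge0.\tag{2}
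$$

Summing over $k$,

$$
\operatorname{Var}Z=\sum_{k=1}^m(c_k-c_{k-1})\le m(c_m-c_{m-1})=\mathbb EJ.\qquad\blacksquare
$$

## 3. Earlier proofs and what is new

### Known routes

**Martingales.** The only proof of Theorem 1 itself that I know in the literature is the original one, which is still cited for the result in 2026 [2]. It adapts an argument of Rhee and Talagrand [3], in these steps:

1. Represent the graph by independent vertex variables $\xi_i$ and edge variables $\eta_{ij}$.
2. Expose the vertices one at a time, and expand the variance in orthogonal martingale differences $d_k$.
3. Introduce a second family of $\sigma$-fields with two vertices removed.
4. Apply the conditional Jensen inequality.
5. Remove a cross term by conditional independence.
6. Identify the remaining terms with $\mathbb Ed_k^2$ by relabelling.

**Orthogonal decompositions.** For i.i.d. samples, the inequality is due to Efron and Stein [4], who used the ANOVA decomposition. In that setting it is equivalent to a case of Hoeffding's theorem that $c_k/k$ is nondecreasing [5]. For arrays, the corresponding decomposition is indexed by graphs. Le Minh [6] uses it to compute the jackknife bias for U-statistics of row–column exchangeable arrays.

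**Reduction to independent variables.** The blocks $B_j=(\xi_j,(\eta_{ij})_{i<j})$ are independent, so Steele's nonsymmetric Efron–Stein inequality [7] applies to them. This device is used, for example, by Li and Lunde [8]. To deduce Theorem 1 one also needs a comparison of conditional variances, because $B_j$ contains only some of the edge variables at $j$. Alternatively, one can apply to the blocks the variance-drop lemma of Artstein, Ball, Barthe and Naor [9]; see also [10].

These reductions are short because they quote an inequality of the same kind as the one to be proved. A complete proof along these lines consists of the latent representation, the reduction, and a proof of the quoted inequality. That last part uses martingales, commuting projections, or coordinate-by-coordinate replacement with Cauchy–Schwarz. The quoted inequalities do have the advantage of covering nonsymmetric statistics, which Theorem 1 does not require.

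### What is new

The new step is the direct identity (2). In the graphon model, $c_k-c_{k-1}$ equals $\mathbb Ed_k^2$, so the inequality in (2) is the estimate that steps 1–6 are designed to reach. We obtain it by making the same vertex swap in two overlapping samples and expanding one variance. All six steps disappear, and no quoted result replaces them.

The proof also needs less structure. Besides invariance and square-integrability of the statistic, it uses only two facts about the data on $2m$ vertices:

- their law is invariant under relabelling;
- the values of the statistic on two disjoint sets are uncorrelated.

No representation by independent variables is needed. The same words prove the result for directed or weighted graphs, hypergraphs and i.i.d. samples with these properties. They also cover square-integrable invariant functions of the latent variables, the formulation used in the appendix of [1].

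The ingredients are classical. Identity (1) is standard and appears in [1] in an equivalent form. The overlap covariances go back to Hoeffding [5] and were studied further by Vitale [11]. Telescoping between a sample and an independent copy is familiar from replacement proofs of Steele's inequality; compare Chatterjee [12]. Geometrically, (2) is the quadrilateral inequality in $L^2$ that underlies Enflo's inequality on the cube [13]. I have not seen these ingredients combined as in Section 2, although I cannot exclude an earlier appearance of so elementary an argument in the i.i.d. case.

## 4. Two consequences of the same computation

Nothing in this section is needed for Theorem 1.

### The exact bias

**Corollary 2.** In the setting of Theorem 1,

$$
\mathbb EJ-\operatorname{Var}Z=\frac14\sum_{k=1}^{m-1}\mathbb E(X_k-Y_k)^2.
$$

If $n\ge3$ and $0<W<1$ almost everywhere, the bias is strictly positive for every nonconstant $f$.

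*Proof.* Sum (2) over $k$ and use (1). Each $X_k-Y_k$ has mean zero, and $X_m=Y_m$. This gives the formula.

Now assume the additional hypotheses and suppose that the bias is zero. Every graph on the $2m$ vertices has positive probability, so $X_{m-1}=Y_{m-1}$ on every graph. For $k=m-1$, let $p$ be the unique vertex of $P\setminus Q$. Of the four sets $P+a$, $P+b$, $Q+a$, $Q+b$, only the first contains both $p$ and $a$. Hence adding or deleting the edge $pa$ never changes $Z(P+a)$. By invariance, changing any single edge never changes $f$. So $f$ is constant. ∎

### Sampling from a fixed network

Identity (2) uses no independence. It therefore applies to sampling without replacement, where the conditional independence used in [1] is unavailable.

**Corollary 3.** Sample $n$ vertices uniformly without replacement from a fixed graph $H$ on $N\ge n$ vertices. Define $Z$ and $J$ from the induced graph as in Section 1. Then

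$$
\operatorname{Var}Z\le\Big(1-\frac{n-1}{N}\Big)\,\mathbb EJ.
$$

The factor is best possible for all $N\ge n\ge3$.

*Proof.* Let $G$ be a uniformly random relabelling of $H$, and take its first $n$ vertices as the sample. The covariance $c_k$ is defined for $k_0\le k\le m$, where $k_0=\max(0,2m-N)$. Identity (1) still holds. So does (2) for $k_0<k\le m$, since then $2m-k+1\le N$. Summing (2) over the indices $k+1,\dots,m$ gives

$$
c_m-c_k\le\Big(1-\frac km\Big)\mathbb EJ\qquad(k_0\le k\le m).\tag{3}
$$

Fix an $m$-set $S$ and average (3), with $k=|S\cap T|$, over all $m$-sets $T$. The average of $k$ is $m^2/N$. The average of $c_k$ is zero, because $\sum_TZ(T)$ does not depend on the relabelling. This proves the bound.

For sharpness, let $H$ be a star and let $f$ indicate that the graph has an edge. Since $m\ge2$, $Z$ indicates that the centre is among the first $m$ sampled vertices. Thus $\operatorname{Var}Z=(m/N)(1-m/N)$. If the centre is among the $n$ sampled vertices then $J=m/n$, and otherwise $J=0$. So $\mathbb EJ=m/N$, and equality holds. ∎

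I do not claim this bound as new. It is equivalent to the sharp Poincaré inequality for the Bernoulli–Laplace chain, which follows from the spectrum given by Diaconis and Shahshahani [14]. Bloznelis and Götze [15] prove a finite-population Efron–Stein inequality by orthogonal decomposition. Identity (2) gives the sharp constant without either tool.

## 5. A remark on scope

The paper [1] also states consistency results for subgraph counts. They are separate from Theorem 1 and are not reproved here. As stated in the arXiv version, its Theorem 2 needs a stronger sparsity hypothesis than $n\rho_n\to\infty$ for cycles.

To see this, take $w\equiv1$ and $\rho_n=n^{-2/3}$. Let $T$ count triangles, and let $T_i$ count those containing vertex $i$. Then $\mathbb ET\sim n/6$ and

$$\operatorname{Var}T=\tbinom n3\rho_n^3(1-\rho_n^3)+O(n^4\rho_n^5)\sim n/6.$$

So $T/n\to1/6$ in probability, and the normalized count $\hat P=T/\big(\binom n3\rho_n^3\big)$ satisfies $n\operatorname{Var}\hat P\to6$. Since $\sum_iT_i^2\ge\sum_iT_i=3T$, its jackknife estimate satisfies

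$$
nJ=\frac{n\big(\sum_iT_i^2-9T^2/n\big)}{\big(\binom{n-1}3\rho_n^3\big)^2}
\ \ge\ \frac{n\,(3T-9T^2/n)}{\big(\binom{n-1}3\rho_n^3\big)^2}
\ \xrightarrow{\ \mathbb P\ }\ 9.
$$

In this example the jackknife is conservative, as Theorem 1 guarantees, but not consistent.
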